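\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{prop}[twr]{Proposition}
\newtheorem{cor}[twr]{Corollary}

\begin{document}

\title{An elementary proof of moment estimates\\ for a class of chaoses of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Meller's two-sided estimate for the moments of
bilinear forms in independent symmetric random variables satisfying
$\|X\|_{2p}\le\alpha\|X\|_p$ for all $p\ge1$. The upper bound rests on one
truncation and one coupling. The proof is self-contained and uses no
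covering numbers, Gaussian processes or reduction to log-concave tails.

\medskip\noindent
\textbf{\textit{AMS MSC 2010:}} 60E15
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent random variables and let
$(a_{i_1,\ldots,i_k})$ be a symmetric real array which vanishes whenever two
indices coincide. The sum
\[
S=\sum_{i_1,\ldots,i_k}a_{i_1,\ldots,i_k}X_{i_1}\cdots X_{i_k}
\]
is called a chaos of order $k$. Its decoupled version, in which the $k$ factors
come from $k$ independent sequences, has comparable moments \cite{Kwa}. One
looks for a deterministic expression equivalent to
$\|S\|_p=(\E|S|^p)^{1/p}$, uniformly in $p$, $n$ and the coefficients.

For $k=1$ and symmetric variables this problem was solved by Gluskin and
Kwapie\'n \cite{GK} for log-concave tails and by Lata{\l}a \cite{Lat97} in
general. Symmetric variables with log-concave tails were treated in
\cite{Lat99} for $k=2$ and in \cite{AL} for $k=3$. Formulas for every $k$ were
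found for Gaussian variables \cite{Lat06}, symmetric variables with log-convex
tails \cite{KL} and nonnegative variables with log-concave tails \cite{LL}.
Meller replaced log-concavity by the weaker condition
\begin{equation}\label{mc}
\|X_i\|_{2p}\le\alpha\|X_i\|_p\quad\text{for all }p\ge1,
\end{equation}
first for nonnegative variables \cite{Mel16}, then for symmetric variables and
$k=2$ \cite{Mel19}, and recently for symmetric variables and every $k$
\cite{Mel26}.

Our purpose is to give a simple proof of the theorem of \cite{Mel19}. Both
earlier proofs start by replacing each $X_i$ with a product of about
$\log_2\alpha$ variables with log-concave tails. The proof in \cite{Mel19}
continues with an induction on the number of factors, a counting argument from
\cite{LL}, and entropy and Gaussian estimates from \cite{AL}. It also takes as
inputs results of \cite{GK,Lat99} and the comparison of weak and strong moments
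of Lata{\l}a and Strzelecka \cite{LS}. The proof in \cite{Mel26}, applied with
$k=2$, passes to a chaos of order about $4\log_2\alpha$, estimates it by
Gaussian smoothing and induction on the order, and then removes the extra
indices. It takes as inputs the lower bound of \cite{AL} and the comparison of
weak and strong moments for log-concave tails.

We work with the original variables throughout. In the form
$\sum a_{i,j}X_iY_j$ we cut $X_i$ at a level close to $r_i^{-1/2}$, where $r_i$
is the Euclidean length of the $i$-th row of the normalized matrix. The part
above the cut is nonzero so rarely that it can be compared with a deterministic
vector. The part below the cut is bounded, and its mean contribution is
controlled by a fourth moment. The same cut gives the estimate for linear forms.
Index-dependent thresholds and fourth moments appear already in \cite{Mel19},
where, following \cite{LL}, the thresholds split the index set of a supremum.
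Splitting the variables instead is what removes the counting and covering
arguments.

The only other ingredient is the comparison of weak and strong moments from
\cite{LS}. We prove it in half a page, by a simplified form of a coupling due to
Zhao \cite{Zhao}. We do not recover the results of \cite{Mel26} for $k\ge3$.

\section{Notation and main results}

As in \cite{Mel19}, for $d>0$ the class $\Sd(d)$ consists of the symmetric random
variables $X$ with $\|X\|_2=1/e$ which satisfy \eqref{mc} with $\alpha=2^d$.
For a random vector $X=(X_1,\ldots,X_n)$ with coordinates in $\Sd(d)$ put
\[
N_i^X(t)=-\ln\Pro(|X_i|\ge|t|),\qquad
\hat N_i^X(t)=\begin{cases}t^2&\text{for }|t|\le1,\\
N_i^X(t)&\text{for }|t|>1,\end{cases}
\]
and for $p\ge1$ let
\[
B_p^X=\Big\{x\in\R^n:\ \sum_i\hat N_i^X(x_i)\le p\Big\}.
\]
This set need not be convex, but it is bounded, invariant under changes of signs
of the coordinates, and contains the Euclidean unit ball. With the same notation
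for $Y=(Y_1,\ldots,Y_m)$, define norms of a vector $a$ and of an $n\times m$
matrix $A=(a_{i,j})$ by
\[
\|a\|_{X,p}=\sup_{x\in B_p^X}\ip{a}{x},\qquad
\|A\|_{X,Y,p}=\sup_{x\in B_p^X,\ y\in B_p^Y}\ip{x}{Ay}.
\]
The Euclidean norm of $a$ is denoted by $|a|$. The letter $C$ stands for positive
constants depending only on $d$, not necessarily equal, and $u\sim^d v$ means
that $u/C\le v\le Cu$.

\begin{twr}[{Meller \cite[Theorem 2.1]{Mel19}}]\label{main}
Let $X_1,\ldots,X_n,Y_1,\ldots,Y_m$ be independent variables from $\Sd(d)$. For
every real $n\times m$ matrix $A=(a_{i,j})$ and every $p\ge1$,
\[
\Big\|\sum_{i,j}a_{i,j}X_iY_j\Big\|_p\sim^d
\|A\|_{X,Y,p}
+\bigg\|\bigg(\sqrt{\sum\nolimits_j a_{i,j}^2}\bigg)_i\bigg\|_{X,p}
+\bigg\|\bigg(\sqrt{\sum\nolimits_i a_{i,j}^2}\bigg)_j\bigg\|_{Y,p}.
\]
\end{twr}

The tail estimates of \cite{Mel19} follow in the usual way.

\begin{cor}
In Theorem \ref{main} let $A\ne0$, let $S=\ip{X}{AY}$ and let $M_p$ be the
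right-hand side. Then $\|S\|_{2p}\le C\|S\|_p$ and
\[
\Pro(|S|\ge CM_p)\le e^{-p},\qquad \Pro(|S|\ge M_p/C)\ge e^{-Cp}.
\]
\end{cor}

\begin{proof}
By \eqref{doubling} below, $B_{2p}^X\subset LB_p^X$ and $B_{2p}^Y\subset LB_p^Y$.
Hence $M_{2p}\le L^2M_p$, which gives the first claim. For the other two apply
the Markov and Paley--Zygmund inequalities to $|S|^p$.
\end{proof}

Section \ref{sec:prel} contains basic properties of the class $\Sd(d)$. In
Section \ref{sec:lin} we introduce the truncation and estimate linear forms.
Section \ref{sec:sup} contains the coupling, and Theorem \ref{main} is proved in
Section \ref{sec:proof}. The classical contraction principle is recalled, with
its proof, in the Appendix.

\section{Preliminary facts}\label{sec:prel}

The first lemma translates \eqref{mc} into properties of tails. Estimates of
this kind are known, cf.\ \cite{Mel16}.

\begin{lem}\label{tails}
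There is $L=L(d)\ge2$ such that for every variable $X\in\Sd(d)$, with its
functions $N$ and $\hat N$, and for every $t\ge0$,
\begin{align}
\hat N(Lt)&\ge2\hat N(t),\label{doubling}\\
\Pro(|X|\ge Lt)&\le L^2\,\Pro(|X|\ge t)^2.\label{square}
\end{align}
Moreover,
\begin{equation}\label{expmom}
\E e^{\hat N(X)/2}\le4.
\end{equation}
\end{lem}

\begin{proof}
Put $\beta=(d+1)\ln4$ and $L=\max\{2e(8\beta)^d,e^{2\beta}\}$. For $q\ge1$ the
Paley--Zygmund inequality gives
$\Pro(|X|\ge\|X\|_q/2)\ge(1-2^{-q})^24^{-dq}\ge e^{-\beta q}$. This and Markov's
inequality yield
\[
N(\|X\|_q/2)\le\beta q,\qquad N(e\|X\|_q)\ge q.
\]
Suppose that $2\beta\le N(t)<\infty$ and take $q=N(t)/(2\beta)$. Since $N$ is
nondecreasing on $[0,\infty)$, the first bound shows that $\|X\|_q\le2t$.
Iterating \eqref{mc} we get $e\|X\|_{4\beta q}\le e(8\beta)^d\|X\|_q\le Lt$, so
$N(Lt)\ge4\beta q$ by the second bound. Thus
\[
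N(Lt)\ge2N(t)\quad\text{whenever }N(t)\ge2\beta,
\]
the case $N(t)=\infty$ being trivial. This proves \eqref{square}, whose
right-hand side exceeds $1$ when $N(t)<2\beta$.

For the remaining cases of \eqref{doubling} we use Chebyshev's inequality
$N(s)\ge2+2\ln s$. If $t>1$ and $N(t)<2\beta$, then
$N(Lt)\ge2\ln L\ge2N(t)$. If $t\le1$, then
$\hat N(Lt)\ge\min\{L^2t^2,2\}\ge2t^2$.

Finally, the definition of $N$ gives $\Pro(N(X)>s)\le e^{-s}$ for $s\ge0$, so
$\E e^{N(X)/2}\le2$. As $\hat N\le1+N$, we obtain \eqref{expmom}.
\end{proof}

From now on $X=(X_1,\ldots,X_n)$ has independent coordinates from $\Sd(d)$, and
$p\ge1$.

\begin{lem}\label{low}
For every $a\in\R^n$ and $1\le q\le4$ we have $\|\ip{a}{X}\|_q\sim^d|a|$.
\end{lem}

\begin{proof}
Let $\xi=\ip{a}{X}$. Expanding the fourth power gives
$\E\xi^4\le3|a|^4\max_i\E X_i^4\le C|a|^4$. By H\"older's inequality
$|a|/e=\|\xi\|_2\le\|\xi\|_1^{1/3}\|\xi\|_4^{2/3}$, so $|a|\le C\|\xi\|_1$.
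\end{proof}

\section{Truncation and moments in the one dimensional case}\label{sec:lin}

The next lemma is the main step of the paper.

\begin{lem}\label{cut}
Let $r\in(0,\infty)^n$ satisfy $\|r\|_{X,p}\le p$ and let $I=\{i:r_i\le1\}$.
Write $X=U+V$, where
\[
U_i=X_i\ind_{\{r_i(1+X_i^2)\le1\}},\qquad V_i=X_i\ind_{\{r_i(1+X_i^2)>1\}}.
\]
Then for every seminorm $F$ on $\R^n$ and every $b\in\R^n$,
\begin{align}
\sum_i\min\{r_i^2,1\}&\le p,\label{budget}\\
\|F(V)\|_p&\le C\sup_{x\in B_p^X}F(x),\label{large}\\
\|\ip{b}{U}\|_p&\le e\Big(2p+\sum_{i\in I}\frac{b_i^4}{r_i^2}\Big).\label{small}
\end{align}
\end{lem}

\begin{proof}
Let $x_i=\min\{r_i,1\}$ and $s=|x|^2$. If $s>p$, then $\sqrt{p/s}\,x\in B_p^X$
and so $\|r\|_{X,p}\ge\sqrt{p/s}\,\ip{r}{x}\ge\sqrt{ps}>p$. This contradiction
proves \eqref{budget}.

To prove \eqref{large}, note that by Markov's inequality
\[
\Pro(V_i\ne0)\le\min\{r_i^4\,\E(1+X_i^2)^4,1\}\le C\min\{r_i^4,1\}.
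\]
The Cauchy--Schwarz inequality and \eqref{expmom} give
\[
\E e^{\hat N_i^X(V_i)/4}\le1+2\sqrt{\Pro(V_i\ne0)}\le1+C\min\{r_i^2,1\}.
\]
By independence and \eqref{budget}, the sum $W=\sum_i\hat N_i^X(V_i)$ satisfies
$\E e^{W/4}\le e^{Cp}$. Let $k$ be the least nonnegative integer with $W\le2^kp$.
Then $2^k\le1+2W/p$, and $L^{-k}V\in B_p^X$ by \eqref{doubling}. Hence
\[
F(V)\le L^k\sup_{B_p^X}F\le(1+2W/p)^{\log_2L}\sup_{B_p^X}F
\le Ce^{W/(4p)}\sup_{B_p^X}F.
\]
Taking $L_p$-norms we get \eqref{large}.

We turn to \eqref{small}. We have $U_i=0$ for $i\notin I$ and
$|U_i|\le r_i^{-1/2}$ for $i\in I$. Let $J=\{i\in I:b_i^2\le r_i\}$. For
$i\in I\setminus J$ the number $|b_i|r_i^{-1/2}$ exceeds $1$, so
\begin{equation}\label{outside}
|b_iU_i|\le|b_i|r_i^{-1/2}\le b_i^4/r_i^2.
\end{equation}
The terms of $\xi=\sum_{i\in J}b_iU_i$ are independent, symmetric and bounded by
$1$, so we may argue as in Bernstein's inequality. Put
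$\lambda=1+p^{-1}\sum_{i\in J}b_i^2$. Since $\cosh t\le1+t^2$ for $|t|\le1$ and
$\E U_i^2\le1$,
\[
\E\cosh(\xi/\lambda)=\prod_{i\in J}\E\cosh(b_iU_i/\lambda)
\le\exp\Big(\lambda^{-2}\sum_{i\in J}b_i^2\Big)\le e^p.
\]
For every real $t$ we have $|t|^p\le(p/e)^pe^{|t|}\le p^p\cosh t$. Therefore
\[
\|\xi\|_p\le ep\lambda=e\Big(p+\sum_{i\in J}b_i^2\Big)
\le e\Big(2p+\sum_{i\in J}\frac{b_i^4}{r_i^2}\Big),
\]
where the last step uses $b_i^2\le r_i^2+b_i^4/r_i^2$ and \eqref{budget}.
Together with \eqref{outside} this gives \eqref{small}.
\end{proof}

We can now estimate linear forms. The result is \cite[Theorem 4.1]{Mel19}; for
log-concave tails it goes back to \cite{GK}.

\begin{twr}\label{linear}
For every $a\in\R^n$ we have $\|\ip{a}{X}\|_p\sim^d\|a\|_{X,p}$.
\end{twr}

\begin{proof}
After deleting zero coordinates, changing signs and rescaling, we may assume that
all $a_i>0$ and $\|a\|_{X,p}=p$. Lemma \ref{cut} with $r=b=a$ and
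$F(x)=|\ip{a}{x}|$ gives $\|\ip{a}{V}\|_p\le Cp$ and $\|\ip{a}{U}\|_p\le3ep$.
This is the upper bound.

The lower bound is a standard change of measure. Let first $p\ge2$. Fix
$x\in B_p^X$ with nonnegative coordinates and put $\rho=\prod_i\rho_i$, where
\[
\rho_i=\begin{cases}1+x_i\sgn X_i&\text{if }x_i\le1,\\
2e^{N_i^X(x_i)}\ind_{\{X_i\ge x_i\}}&\text{if }x_i>1.\end{cases}
\]
In the second case $N_i^X(x_i)\ge2$ by Chebyshev's inequality. Thus in both cases
$\rho_i\ge0$ and
\[
\E\rho_i=1,\qquad \E\rho_i^2\le e^{2\hat N_i^X(x_i)},\qquad
\E\rho_iX_i\ge x_i\E|X_i|\ge\frac{x_i}{2^de}.
\]
By H\"older's inequality
$\|\rho\|_{p/(p-1)}\le\|\rho\|_1^{1-2/p}\|\rho\|_2^{2/p}\le e^2$, and so
\[
\frac{\ip{a}{x}}{2^de}\le\E\rho\ip{a}{X}\le e^2\|\ip{a}{X}\|_p.
\]
It remains to take the supremum over $x$. For $p<2$ the case just proved and
Lemma \ref{low} give
$\|a\|_{X,p}\le\|a\|_{X,2}\le C\|\ip{a}{X}\|_2\le C\|\ip{a}{X}\|_p$.
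\end{proof}

\section{Moments of suprema of processes}\label{sec:sup}

A seminorm $F$ on $\R^n$ is a supremum of linear forms:
$F(x)=\max_{z\in T}\ip{z}{x}$, where
$T=\{z:\ip{z}{x}\le F(x)\text{ for all }x\}$ is compact and convex. In view of
Theorem \ref{linear}, the next proposition is the symmetric case of
\cite[Theorem 1.1]{LS}. Its proof is adapted from Zhao
\cite[Corollary 2.2 and Lemma 3.3]{Zhao}. The vector $R$ below is his erased
vector; we replace his two-branch construction by clipping an independent copy
of $X$.

\begin{prop}\label{ws}
For every seminorm $F$ on $\R^n$,
\[
\|F(X)\|_p\le C\Big(\E F(X)+\sup_{x\in B_p^X}F(x)\Big).
\]
\end{prop}

\begin{proof}
Let $X'$ be an independent copy of $X$ and set
\[
Z_i=\sgn(X_i')\min\{|X_i|,|X_i'|\},\qquad R_i=X_i\ind_{\{Z_i=X_i\}}.
\]
Both $Z_i$ and $R_i$ are odd functions of the pair $(X_i,X_i')$. In particular
the $R_i$ are independent and symmetric. By \eqref{square}, for $t>0$,
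\[
\Pro(|R_i|\ge t)=\frac12\Pro(|X_i'|\ge|X_i|\ge t)
\ge\frac14\Pro(|X_i|\ge t)^2\ge\frac{\Pro(|X_i|\ge Lt)}{4L^2}.
\]
Lemma \ref{contr} gives $\|F(X)\|_p\le4L^3\|F(R)\|_p$, so it is enough to bound
$\|F(R)\|_p$.

Condition on $R$. The pairs $(X_i,X_i')$ remain independent. If $R_i\ne0$, then
$X_i=Z_i=R_i$. If $R_i=0$, then the $i$-th pair has its original law conditioned
on the event $\{R_i=0\}$. This event is invariant under changing the sign of the
pair. It contains $\{X_iX_i'\le0\}$, so its probability is at least $1/2$.
Consequently $\E(X\mid R)=R$, and the differences $X_i-Z_i$ are conditionally
independent and symmetric, with
\[
\Pro(|X_i-Z_i|\ge t\mid R)\le2\Pro(2|X_i|\ge t)\quad\text{for }t>0.
\]
By Lemma \ref{contr}, $\E(F(X-Z)\mid R)\le4\E F(X)$.

Choose a Borel map $z:\R^n\to T$ with $\ip{z(x)}{x}=F(x)$, for instance the
shortest such vector. Then $F(X)\le\ip{z(X)}{Z}+F(X-Z)$, and Jensen's inequality
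yields
\[
F(R)\le\E(F(X)\mid R)\le\E\big(\ip{z(X)}{Z}\mid R\big)+4\E F(X).
\]
Hence $\|F(R)\|_p\le\|\ip{z(X)}{Z}\|_p+4\E F(X)$.

Finally, condition on $X$. Now $z(X)$ is fixed, while the $Z_i$ are independent
and symmetric with $|Z_i|\le|X_i'|$. By Lemma \ref{contr} and Theorem
\ref{linear},
\[
\|\ip{z(X)}{Z}\|_p\le\sup_{z\in T}\|\ip{z}{X'}\|_p
\le C\sup_{z\in T}\|z\|_{X,p}=C\sup_{x\in B_p^X}F(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $S=\ip{X}{AY}$ and $r_i=(\sum_ja_{i,j}^2)^{1/2}$. By Lemma \ref{low},
\begin{equation}\label{rows}
r_i\le C\,\E|(AY)_i|,\qquad \E(AY)_i^4\le Cr_i^4.
\end{equation}

\emph{Lower bound.} Let $H=\|AY\|_{X,p}$. Theorem \ref{linear}, applied
conditionally on $Y$, gives $\|H\|_p\le C\|S\|_p$. For every $x\in B_p^X$ we have
\[
H\ge\sum_i|x_i|\,|(AY)_i|\ge|\ip{A^Tx}{Y}|.
\]
So Theorem \ref{linear} gives $\|A^Tx\|_{Y,p}\le C\|H\|_p$, and \eqref{rows}
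gives $\ip{r}{x}\le C\,\E H$. Taking suprema over $x$ we obtain
\[
\|A\|_{X,Y,p}+\|r\|_{X,p}\le C\|S\|_p.
\]
The third term is bounded by exchanging the roles of $X$ and $Y$.

\medskip
\emph{Upper bound.} We may assume that $A\ne0$, delete its zero rows, and rescale
it so that
\[
\|A\|_{X,Y,p}+\|r\|_{X,p}=p.
\]
It suffices to show that $\|S\|_p\le Cp$. Let $X=U+V$ be the decomposition of
Lemma \ref{cut} for the vector $r$, and define deterministic seminorms
\[
F(x)=\|\ip{x}{AY}\|_p,\qquad G(y)=\|\ip{U}{Ay}\|_p.
\]
For $x\in B_p^X$ and $y\in B_p^Y$, Theorem \ref{linear} and Lemma \ref{contr}
give
\[
F(x)\le C\|A^Tx\|_{Y,p}\le Cp,\qquad
G(y)\le\|\ip{X}{Ay}\|_p\le C\|Ay\|_{X,p}\le Cp.
\]
By the independence of $X$ and $Y$, then \eqref{large} and Proposition \ref{ws},
\[
\|S\|_p\le\|\ip{V}{AY}\|_p+\|\ip{U}{AY}\|_p
=\|F(V)\|_p+\|G(Y)\|_p\le C\big(p+\E G(Y)\big).
\]
Finally, \eqref{small} with $b=Ay$, \eqref{rows} and \eqref{budget} yield
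\[
\E G(Y)\le e\Big(2p+\sum_{i\in I}\frac{\E(AY)_i^4}{r_i^2}\Big)
\le C\Big(p+\sum_{i\in I}r_i^2\Big)\le Cp.
\]
This completes the proof.\qed

\appendix
\section{Appendix}

We used the following classical form of the contraction principle, see
\cite[Lemma 4.6]{LT}.

\begin{lem}\label{contr}
Let $\xi$ and $\eta$ be random vectors in $\R^n$, each with independent symmetric
coordinates. Suppose that $K\ge1$ and
$\Pro(|\xi_i|\ge t)\le K\,\Pro(|\eta_i|\ge t)$ for all $i$ and $t>0$. Then
$\|F(\xi)\|_p\le K\|F(\eta)\|_p$ for every seminorm $F$ and every $p\ge1$.
\end{lem}

\begin{proof}
Let $\delta_i$ be independent $\{0,1\}$-valued variables with mean $1/K$,
independent of $\xi$, and put $\zeta_i=\delta_i\xi_i$. By Jensen's inequality
$\|F(\xi)\|_p\le K\|F(\zeta)\|_p$. If $\varepsilon_i$ are independent random
signs, the function
$\Phi(u)=\E F(\varepsilon_1u_1,\ldots,\varepsilon_nu_n)^p$ is convex and even in
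each $u_i$, hence nondecreasing in each $|u_i|$. Since $|\zeta_i|$ is
stochastically dominated by $|\eta_i|$, symmetry and independence give
$\E F(\zeta)^p=\E\Phi(\zeta)\le\E\Phi(\eta)=\E F(\eta)^p$.
\end{proof}

\end{document}
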